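\documentclass{amsart}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cA{\mathcal A}\newcommand\cB{\mathcal B}\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}\newcommand\cE{\mathcal E}\newcommand\cH{\mathcal H}
\newcommand\cM{\mathcal M}\newcommand\cN{\mathcal N}\newcommand\cO{\mathcal O}
\newcommand\cQ{\mathcal Q}\newcommand\cS{\mathcal S}\newcommand\cT{\mathcal T}
\newcommand\cX{\mathcal X}\newcommand\cY{\mathcal Y}\newcommand\cZ{\mathcal Z}
\newcommand\ZZ{\mathbb Z}\newcommand\FF{\mathbb F}\newcommand\PP{\mathbb P}
\newcommand\HH{\mathbb H}\newcommand\fS{\mathfrak S}\newcommand\fn{\mathfrak n}
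\newcommand\gm{\mathbb G_{\mathrm m}}\newcommand\ga{\mathbb G_{\mathrm a}}
\newcommand\GL{\mathrm{GL}}\newcommand\Sym{\operatorname{Sym}}
\newcommand\chr{\operatorname{char}}
\newcommand{\ch}[1][*]{\operatorname{CH}^{#1}}
\newcommand\Mbar{\overline{\cM}}\newcommand\Mtilde{\widetilde{\cM}}
\newcommand\Htilde{\widetilde{\cH}}\newcommand\Detilde{\widetilde{\Delta}}
\renewcommand\epsilon{\varepsilon}\renewcommand\setminus{\smallsetminus}

\begin{document}

\title{The integral Chow ring of $\Mtilde_3^r$ for $r\geq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Chow ring with integer coefficients of $\Mtilde_3^7$, the stack of $A_7$-stable curves of genus $3$, over every field of characteristic different from $2$. This removes the denominators from a theorem of Pernice and shows that the gluing condition holds over $\ZZ$. In characteristic $0$ or greater than $7$, we compute the integral Chow ring of $\Mtilde_3^r$ for every $r\geq 2$.
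\end{abstract}

\maketitle

\section*{Introduction}

Integral Chow rings of quotient stacks were defined by Edidin and Graham \cite{EG}. For moduli of curves they have been computed only in low genus. The ring of $\Mbar_2$ was found by Larson \cite{Lar} and by Di Lorenzo and Vistoli \cite{DV}, and that of $\Mbar_{2,1}$ by Di Lorenzo, Pernice and Vistoli \cite{DPV}. In genus $3$, Di Lorenzo, Fulghesu and Vistoli \cite{DFV} treated smooth plane quartics, and Bishop \cite{Bis} has recently computed the integral Chow rings of $\cM_3$ and of the stack of principally polarized abelian threefolds over $\mathbb C$.

The results on singular curves of genus $3$ involve denominators. Faber \cite{Fab} and Ascher and Lee \cite{AL} work with rational coefficients. Pernice \cite{Per1} introduced the Artin stacks $\Mtilde_g^r$ of curves with singularities $y^2=x^{n+1}$, $n\leq r$, and computed the Chow ring of $\Mtilde_3^7$ with $\ZZ[1/6]$-coefficients in characteristic different from $2,3,5,7$ \cite[Theorem 7.3]{Per3}. The proof rests on a \emph{gluing condition}: the top Chern classes of the normal bundles of the strata are not zero divisors. Whether this holds over $\ZZ$ is left open in \cite{Per3} and \cite{Per4}.

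The purpose of this paper is to answer that question and to compute the integral ring.

\begin{theorem*}
Let $\kappa$ be a field of characteristic different from $2$.
\begin{enumerate}
\item The gluing condition holds over $\ZZ$ for all the strata of $\Mtilde_3^7$.
\item The integral Chow ring of $\Mtilde_3^7$ is minimally generated by $13$ classes, subject to the explicit relations of Theorem \ref{thm:main}. The presentation is independent of $\kappa$, apart from four additional relations in characteristic $3$.
\item If $\chr\kappa$ is $0$ or greater than $7$ and $2\leq r\leq 6$, the integral Chow ring of $\Mtilde_3^r$ is the quotient of this ring by at most $12$ further relations, given by the closed formulas of Theorem \ref{thm:r}.
\end{enumerate}
\end{theorem*}

Since $\Mtilde_3^r=\Mtilde_3^7$ for $r\geq7$, this covers every $r\geq2$. We do not treat $\Mtilde_3^1=\Mbar_3$, nor the characteristics $3,5,7$ when $r<7$. In characteristic $2$ the definition of the stack would have to change, because $y^2=x^2$ is not a node.

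We keep the stratification of \cite{Per3}. What makes the computation possible by hand is that the contraction of elliptic tails to cusps retracts $\Mtilde_3^7$ onto the open substack of curves without separating nodes. The relations of that open substack therefore extend without correction terms. For stable curves the contraction is due to Hassett and Hyeon \cite{HH}, and in genus $1$ it has been applied to Chow rings in \cite{BD}.

\subsection*{Outline of the paper}
Section \ref{sec:1} introduces the strata and the tools. Sections \ref{sec:2} and \ref{sec:3} deal with hyperelliptic curves and plane quartics. In Section \ref{sec:4} we construct the contraction and describe the strata of curves with separating nodes. Section \ref{sec:5} assembles the Chow ring of $\Mtilde_3^7$, and Section \ref{sec:6} treats the smaller values of $r$.

\section{Preliminaries and strategy}\label{sec:1}

Throughout, $\chr\kappa\neq2$ and Chow rings have integer coefficients. Since \cite{Per3} excludes the characteristics $3,5,7$, we prove the descriptions of the strata that we use.

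\subsection*{The stack and its strata}
A connected reduced projective curve $C$ is \emph{$A_r$-stable} if $\omega_C$ is ample and each singular point is of type $A_n$, that is $y^2=x^{n+1}$, with $n\leq r$. In genus $3$ only $n\leq7$ occurs, and we write $\Mtilde_3=\Mtilde_3^7$. The $A$-singularities are exactly the reduced planar double points. The deformation space of $C$ is smooth, and it is smooth over the product of the deformation spaces of the singular points. Thus $\Mtilde_3$ and its universal curve are smooth, and $\cM_3$ is dense. A pluricanonical embedding exhibits $\Mtilde_3$ as a quotient stack, as in \cite[Theorem 2.2]{Per1}.

The next lemma goes back to Catanese \cite{Cat}.

\begin{lemma}\label{lem:bpf}
Let $C$ be a connected reduced projective curve of positive genus with $A$-singularities and no separating node. Then $\omega_C$ is globally generated.
\end{lemma}

\begin{proof}
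If $p$ is a base point, then $\operatorname{Hom}(\mathfrak m_p,\cO_C)$ has dimension $2$ by duality. If $p$ is singular, this is the space of global functions on the blowup at $p$. The blowup is then disconnected, so $p$ is a separating node. If $p$ is smooth, we get a map $C\to\PP^1$ which is an isomorphism on the component $\Gamma$ through $p$ and contracts the other components. Each connected component of $\overline{C\setminus\Gamma}$ then meets $\Gamma$ in one reduced point, which is a separating node. Hence $C=\PP^1$, a contradiction.
\end{proof}

A separating node of $C\in\Mtilde_3$ cuts off an integral curve of genus $1$, called a \emph{tail}. So $C=D\cup E_1\cup\dots\cup E_k$ with $k\leq3$, where the $E_i$ are the tails and $D$ has genus $3-k$ and no separating node. We write $P=p_1+\dots+p_k$ for the attaching points. By Lemma \ref{lem:bpf} applied to $D$ and the $E_i$, the separating nodes are the singular base points of $\omega_C$, so they form a closed subset of the universal curve. Its image $\Detilde_1$ is a normal crossing divisor. Let $\cS_k$ be the smooth substack of curves with exactly $k$ tails. In the notation of \cite{Per3},
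\[
\cS_0=\Mtilde_3\setminus\Detilde_1,\quad \cS_1=\Detilde_1\setminus\Detilde_{1,1},\quad \cS_2=\Detilde_{1,1}\setminus\Detilde_{1,1,1},\quad \cS_3=\Detilde_{1,1,1}.
\]

On $\cS_0$ let $\HH$ and $\HH_2$ be the pushforwards of $\omega$ and $\omega^{\otimes2}$, and set
\[
\ell_i=c_i(\HH),\qquad \Lambda=\ZZ[\ell_1,\ell_2,\ell_3].
\]
The multiplication $\mathsf m\colon\Sym^2\HH\to\HH_2$ is a map of bundles of rank $6$. Let $\cH$ be the zero scheme of $\det\mathsf m$, and let $\cQ=\cS_0\setminus\cH$.

\begin{proposition}\label{prop:models}
The stack $\cQ$ is the open substack of the bundle $\Sym^4\HH\otimes\det\HH^\vee$ over $\cB\GL_3$ formed by the reduced quartics with no point of multiplicity at least $3$.

The stack $\cH$ classifies triples $(Z,L,f)$, where $Z$ is a family of reduced conics, $L$ is a line bundle on the base, and $f$ is a section of $\omega_Z^{-4}\otimes L^2$ whose double cover has only $A$-singularities. On $\cH$, with $V=H^0(\omega_Z^\vee)$, we have
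\[
\HH=V\otimes L,\qquad \ker\mathsf m=\det V\otimes L^2,\qquad \operatorname{coker}\mathsf m=L.
\]
\end{proposition}

\begin{proof}
\'Etale locally on the base choose $x_1,x_2\in\HH$ without common zeros. They define a finite flat map of degree $4$ to $\PP^1$. Since $h^0(\omega^n)=1,3,6,10$ for $n=0,\dots,3$, the canonical ring is free over $\cO[x_1,x_2]$ on generators $1,x_3,y,y'$ of degrees $0,1,2,3$. By duality its quotient by $(x_1,x_2)$ is Gorenstein, so we may take $y'=x_3y$. In this quotient $x_3^2=ty$, where $t$ is a local equation of $\cH$.

If $t$ is a unit, the canonical map embeds the curve as a quartic, and adjunction identifies the line of its equations with $\det\HH$. If $t=0$, the canonical ring is free on $1,y$ over the coordinate ring of a conic $Z$, which is reduced because $C$ is. So $C$ is a flat double cover of $Z$, with algebra $\cO_Z\oplus(\omega_Z^2\otimes L^\vee)$ for some $L$.

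Conversely, the dualizing sheaf of such a cover is the pullback of $\omega_Z^\vee\otimes L$. It is ample and globally generated, and
\[
\HH=V\otimes L,\qquad \HH_2=(H^0(\omega_Z^{-2})\otimes L^2)\oplus L.
\]
By adjunction the equation of $Z$ spans a copy of $\det V$ in $\Sym^2V$.
\end{proof}

Thus $\cH$ is a smooth divisor. It is the stratum $\Htilde_3\setminus\Detilde_1$ of \cite{Per3}.

\subsection*{Gluing and excision}
We compute the Chow ring of each stratum by excision, and then apply the following consequence of the self-intersection formula \cite[Lemma 3.4]{DV}.

\begin{lemma}\label{lem:gluing}
Let $i\colon\cZ\to\cX$ be a closed immersion of smooth quotient stacks, and suppose that the top Chern class of its normal bundle is not a zero divisor. Then $i_*$ is injective, and a class on $\cX$ is determined by its restrictions to $\cZ$ and $\cX\setminus\cZ$.
\end{lemma}

We also use three standard facts.
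\begin{itemize}
\item Affine bundles and split unipotent radicals do not change Chow rings.
\item If $\cY\to\cX$ is proper and representable, and every field-valued point of a closed substack $\cZ\subset\cX$ lifts to $\cY$, then every class supported on $\cZ$ is a pushforward from $\cY$ (see \cite[Proposition 3.5]{DPV}).
\item Let $\PP$ be the bundle of lines, or of quotient lines, of a vector bundle of rank $n$, and let $\xi$ be the class of the tautological line. A class on $\PP$ is uniquely a polynomial in $\xi$ of degree less than $n$, and we speak of its \emph{coefficients}. If $F$ is a subbundle of the pullback to $\PP$ of a bundle $F'$, the image of $\ch(F)\to\ch(F')$ is the ideal generated by the coefficients of $c_{\rm top}(F'/F)$.
\end{itemize}

\subsection*{Two classifying stacks}
Let $G_k=\gm^k\rtimes\fS_k$. The stack $\cB G_k$ classifies \'etale covers $P$ of degree $k$ with a line bundle on $P$. Let $N$ be the pushforward of this line bundle, and set $\gamma=c_1(\cO_P)$ and $\beta=c_2(\cO_P)$. Let $d_j\in\ch[j](N)=\ch[j](\cB G_k)$ be the class of the locus of vectors with at least $j$ zero coordinates. Then $d_k=c_k(N)$, and $d_j$ is a transfer from the cover which parametrizes subsets of $P$ of size $j$.

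The following rings were computed in \cite[Theorem 5.2]{Lar} for $k=2$ and, over $\mathbb C$, in \cite{Bis} for $k=3$. We give a proof that is valid over $\kappa$.

\begin{lemma}\label{lem:BG}
We have
\begin{align*}
\ch(\cB G_2)&=\ZZ[d_1,d_2,\gamma]/(2\gamma,\gamma d_1)=\ZZ[d_1,d_2]\oplus\gamma\FF_2[\gamma,d_2],\\
\ch(\cB G_3)&=\ZZ[d_1,d_2,d_3,\gamma,\beta]/(2\gamma,\gamma(d_3-d_1d_2),3\beta,\beta d_1,\beta d_2)\\
&=\ZZ[d_1,d_2,d_3]\oplus\gamma\FF_2[\gamma,d_1,d_2]\oplus\beta\FF_3[\beta,d_3],
\end{align*}
except that $\beta=0$ in characteristic $3$. In particular $d_k$ is not a zero divisor in $\ch(\cB G_k)$.
\end{lemma}

\begin{proof}
We have $\ch(\cB\fS_2)=\ZZ[\gamma]/(2\gamma)$. The stack $\cB\fS_3$ is the locus of cubics with distinct roots in $\Sym^3F\otimes\det F^\vee$ over $\cB\GL_2$, where $F=(\cO_P/\cO)^\vee$. On $\PP(F)$, with hyperplane class $\zeta$, the cubics with a double root at the given point have class $\zeta(3\zeta+\gamma)=-2\gamma\zeta-3\beta$. The multiple root of a nonzero cubic is rational, except possibly for cubes in characteristic $3$, and these form a subbundle of class $\beta$. So $\ch(\cB\fS_3)=\ZZ[\gamma,\beta]/(2\gamma,3\beta)$, with $\beta=0$ in characteristic $3$.

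The vectors of $N$ with exactly $j$ zero coordinates form a copy of $\cB(G_j\times\fS_{k-j})$ whose closure has class $d_j$. For $j<k$, the subring generated by our classes surjects onto the Chow ring of this stratum, by induction on $k$. Hence every class lies in that subring modulo $d_k$, and induction on the degree shows that our classes generate.

The class $\gamma$ (for $k=2$) and the class $\beta$ (for $k=3$) vanish when $P$ has a section. The projection formula gives $\gamma d_1=0$, respectively $\beta d_1=\beta d_2=0$. On $\cB(G_2\times\gm)$, with generators $d_1',d_2',\gamma,n$, the classes $d_1,d_2,d_3$ become $d_1'+n$, $d_2'+nd_1'$, $nd_2'$. So the $2$-torsion class $\gamma(d_3-d_1d_2)$ vanishes on a cover of degree $3$, and is zero.

Finally, the torsion-free summands inject into $\ch(\cB\gm^k)$, and $\gamma\FF_2[\gamma,d_1,d_2]$ injects into $\ch(\cB(G_2\times\gm))$. The two remaining summands inject into $\ch(\cB(\gm\times\fS_k))$, where $\gm$ is the group of scalars, because there $d_k$ is monic in the generator of $\ch(\cB\gm)$.
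\end{proof}

\section{Chow ring of $\Htilde_3\setminus\Detilde_1$}\label{sec:2}

On $\cH$ set $s=c_1(L)$ and $c_i=c_i(V)$. We work in $S=\Lambda[s]=\ZZ[c_1,c_2,c_3,s]$, where
\[
c_1=\ell_1-3s,\qquad c_2=\ell_2-2s\ell_1+3s^2,\qquad c_3=\ell_3-s\ell_2+s^2\ell_1-s^3.
\]
By Proposition \ref{prop:models}, the normal bundle of $\cH$ has class
\[
h=2s-\ell_1=-s-c_1.
\]
Put
\[
a=4s+c_1,\qquad b=4s^2+2sc_1+c_2,\qquad e=\prod_{k=2}^4(4s^2+2ksc_1+k^2c_2).
\]

\begin{proposition}\label{prop:H}
We have $\ch(\cH)=S/I_\cH$, where
\[
I_\cH=(4c_3,\ 2c_1c_3,\ c_1^2c_3,\ 2sc_1a,\ 2sc_1b,\ 2sbe).
\]
\end{proposition}

\begin{proof}
\emph{Conics.} The stack of reduced conics is the complement of the double lines in $\Sym^2V\otimes\det V^\vee$. The multiples of $z^2$, where $z$ spans a line of class $\xi$ in $V$, have class $-c_3(4\xi^2-2c_1\xi+4c_2-c_1^2)$. So the stack of pairs $(Z,L)$ has Chow ring $S/c_3\fn^2$ with $\fn=(2,c_1)$, as found in \cite{EF}. The stack $\cH$ is open in the rank $9$ bundle $\cE=H^0(\omega_Z^{-4})\otimes L^2$ over it, and
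\begin{equation}\label{eq:cE}
c(\cE)=\frac{c(\Sym^4V\otimes L^2)}{c(\Sym^2V\otimes\det V\otimes L^2)}.
\end{equation}
Over a smooth conic we remove only $f=0$. Over the conic $xy=0$, write $f=f_0+f_1x+f_2y+\cdots$ near the node. If $f_0\neq0$, the cover has two nodes there. If $f_0=0$ and $f_1f_2\neq0$, it has a tacnode. Otherwise it has a point which is not planar or has multiplicity at least $3$. In the first two cases $f$ vanishes identically on neither component. So we must remove the zero section and the locus $f_0=f_1f_2=0$.

\emph{The locus $f_0=f_1f_2=0$.} The nodal conics form a divisor of class $-c_1$, isomorphic to $\cB(G_2\ltimes\ga^2)\times\cB\gm$. By Lemma \ref{lem:BG}, its Chow ring is the sum of $\ZZ[c_1,c_2,s]$ and an ideal killed by $2$. On the double cover which orders the branches, $V$ has Chern roots $t_1,t_2,0$, and $f_0,f_1,f_2$ have weights $2s$, $2s+t_1$, $2s+t_2$.

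Inside $\{f_0=0\}$, a point with $f_1f_2=0$ either lifts to the locus $f_1=0$ of the double cover, or satisfies $f_1=f_2=0$. Modulo $2$-torsion, the second locus has class $b$, and the first contributes the transfers of $2s+t_1$ and $(2s+t_1)(2s+t_2)$, which are $a$ and $2b$. The pushforward from $\{f_0=0\}$ multiplies by $2s$, and so kills the $2$-torsion. We obtain the relations $2sc_1a$ and $2sc_1b$.

\emph{The zero section.} Let $c_9\in S$ be the part of degree $9$ of \eqref{eq:cE}. If $V$ has roots $t_1,t_2,0$, the denominator cancels and
\[
c_9=2s\prod_{k=1}^4(2s+kt_1)(2s+kt_2)=2sbe.
\]
So $c_3$ divides $c_9-2sbe$.

Now let $v_1,v_2,v_3$ be arbitrary roots of $V$. Modulo $\fn$, the roots of the numerator of \eqref{eq:cE} are $0$ six times and each $v_i$ three times. Those of the denominator are $0$ three times and each $v_i$ once. Hence, modulo $\fn^2$, the series \eqref{eq:cE} equals
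\[
c(V)^2\Big(1+\eta_0+\sum_i\frac{\eta_i}{1+v_i}\Big)
\]
for some linear forms $\eta_i$. This is a polynomial of degree at most $7$. As $\ZZ[v_1,v_2,v_3,s]$ is free over $S$, we get $c_9\in\fn^2$. Also $2sbe$ is divisible by $4$, and $c_3$ is not a zero divisor modulo $\fn^2$. Therefore $c_9\equiv2sbe$ modulo $c_3\fn^2$.
\end{proof}

\begin{proposition}\label{prop:nzd}
The class $h$ is not a zero divisor in $\ch(\cH)$.
\end{proposition}

\begin{proof}
Let $S'=\ZZ[c_1,c_2,s]$ and $K=(c_1a,c_1b,be)\subset S'$. Since $2sK\subset\fn^2$, we have a decomposition of $S'$-modules
\[
S/I_\cH=S'/2sK\ \oplus\ \bigoplus_{j\geq1}c_3^j\,S'/\fn^2.
\]
Multiplication by $h$ is injective on $S'/\fn^2$, because $-h$ is monic in $s$. The chain $S'\supset(2s)\supset2s(c_1,be)\supset2sK$ has quotients
\[
S'/(2s),\qquad S'/(c_1,be),\qquad S'/(K:c_1)=S'/(a,b)=\ZZ[s].
\]
Multiplication by $h$ is injective on each of them. Indeed $h$ is coprime to $2s$; modulo $c_1$ it is $-s$, which is coprime to $be$; and in the last ring it is $3s$.
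\end{proof}

\section{Chow ring of $\Mtilde_3\setminus(\Detilde_1\cup\Htilde_3)$}\label{sec:3}

Let $x_1,x_2,x_3$ be the Chern roots of $\HH$. Define
\begin{align*}
q_4&=6\ell_1^4-22\ell_1^2\ell_2+46\ell_1\ell_3, &
q_5&=-7\ell_1^3\ell_2+\ell_1^2\ell_3+24\ell_1\ell_2^2-48\ell_2\ell_3,\\
q_6&=15\ell_1^3\ell_3-52\ell_1\ell_2\ell_3+112\ell_3^2, & q_9&=32\ell_3w,
\end{align*}
where
\[
w=\prod_{i\neq j}(2x_i-x_j)=36\ell_1^3\ell_3-8\ell_1^2\ell_2^2-182\ell_1\ell_2\ell_3+36\ell_2^3+343\ell_3^2.
\]
The relations found in \cite{Per3} are $2q_4$, $2q_5$, $q_6$ and $-q_9$. Over $\ZZ$ there are more, because the two triple points of a quartic with a double line may be conjugate.

\begin{proposition}\label{prop:Q}
We have $\ch(\cQ)=\Lambda/I_\cQ$, where $I_\cQ$ is generated by
\[
2q_4,\quad 2q_5,\quad q_6,\quad \ell_1\ell_3q_4,\quad \ell_1\ell_3q_5,\quad q_9
\]
and, in characteristic $3$, by the products of $\ell_3(\ell_1^3-4\ell_1\ell_2+8\ell_3)$ with $\ell_1$, $8\ell_2$ and $28\ell_3$.
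\end{proposition}

In characteristic $3$, let $\HH^{(3)}\subset\Sym^3\HH$ be the Frobenius pullback of $\HH$. We call a quartic \emph{special} if it lies in $\HH\otimes\HH^{(3)}\subset\Sym^4\HH$.

\begin{lemma}\label{lem:rational}
Let $\Phi$ be a quartic over a field $K\supset\kappa$ which has a geometric point of multiplicity at least $3$. Then $\Phi$ has such a point over $K$, or $\Phi$ is divisible by the square of a linear form over $K$, or $\chr K=3$ and $\Phi$ is special.
\end{lemma}

\begin{proof}
We may assume $\Phi\neq0$. Suppose first that $\Phi$ is geometrically non-reduced. If it has two double lines, they form a conic defined over $K$, whose vertex is rational. Otherwise it has exactly one multiple line. This line is rational unless the characteristic divides its multiplicity, and in that case $\Phi$ is special.

If $\Phi$ is geometrically reduced, the point $p$ is unique by B\'ezout's theorem, so it is purely inseparable over $K$. Suppose $\chr K\geq5$. By Euler's formula $p$ is the only common zero of the second derivatives of $\Phi$, which are conics. So $p$ has degree at most $4$, and is rational.

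Suppose $\chr K=3$. Over $\overline K$ write $\Phi=z\Phi_3(x,y)+\Phi_4(x,y)$. If $p$ is not rational, the zero scheme of the $2$-jet of $\Phi$ has a nonzero tangent vector $v$ at $p$, which means $\partial_v\Phi_3=0$. Then $\Phi_3\in\langle x^3,y^3\rangle$, so $\Phi$ is the sum of a special quartic and $cx^2y^2$. If $c\neq0$, the third derivatives of $\Phi$ span $\langle x,y\rangle$, and $p$ is rational.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Q}]
The complement of $\cQ$ consists of the quartics of Lemma \ref{lem:rational} and the squares of smooth conics. We treat each type in turn.

\emph{Triple points.} On the bundle of quotient lines of $\HH$, with $\zeta=x_1$, the quartics of multiplicity at least $3$ at the given point have class
\[
\prod_{i\leq j}(2\zeta+x_i+x_j-\ell_1)=2q_4\zeta^2+2q_5\zeta+q_6.
\]

\emph{Double lines.} On the bundle of lines $\langle z\rangle\subset\HH$, with $\xi=x_3$, the multiples of $z^2$ have class
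\begin{multline}\label{eq:U}
U(\xi)=x_1x_2(2x_1-x_2)(2x_2-x_1)(4x_1-\ell_1)(4x_2-\ell_1)\\
\cdot(2x_1-\xi)(2x_2-\xi)(\ell_1-2\xi).
\end{multline}
Expanding gives $U=u_7(\xi^2-\ell_1\xi+\ell_2)+u_8\xi+u_9$, where
\begin{align*}
u_7&=(24\ell_2-12\ell_1^2)q_5+(28\ell_3-10\ell_1\ell_2)q_4,\\
u_8&=(6\ell_1^2-12\ell_2)q_6-9\ell_1\ell_3q_4,\\
u_9&=(5\ell_1\ell_2-14\ell_3)q_6+27\ell_1\ell_3q_5+(48\ell_2-6\ell_1^2)\ell_3q_4.
\end{align*}
Modulo $2q_4,2q_5,q_6$, these are $0$, $\ell_1\ell_3q_4$ and $\ell_1\ell_3q_5$.

\emph{Special quartics.} In characteristic $3$ they form a subbundle of class
\[
\ell_3\prod_i(\ell_1-2x_i)=-\ell_3(\ell_1^3-4\ell_1\ell_2+8\ell_3).
\]
A special quartic $\sum a_{ij}X_iX_j^3$ is singular if and only if the matrix $(a_{ij})$ has a nonzero kernel, and its singular points have multiplicity at least $3$. A kernel vector can be chosen over the ground field. On the bundle of quotient lines of $\HH^{(3)}$, whose class $\eta$ satisfies $\prod(\eta-3x_i)=0$, the kernel condition has class $\prod(\eta+x_i-\ell_1)$. Its coefficients generate $(\ell_1,8\ell_2,28\ell_3)$.

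\emph{Squares of smooth conics.} The Chow ring of this locus is generated over $\Lambda$ by the class $m$ of the line spanned by the conic in $\Sym^2\HH$. We have $2m=\ell_1$ because the quartic is nonzero, and $3m=2\ell_1$ because the discriminant is nonzero. So $m=\ell_1$, and the only new relation is the class of the closure.

Let $c_{15}$ be the top Chern class of $\Sym^4\HH\otimes\det\HH^\vee$, and let $\mu$ run over the Chern roots of $\Sym^2\HH$. We push forward from the space of conics, using the identity
\begin{equation}\label{eq:pf}
\sum_\mu\frac{1}{(\mu-t)\prod_{\mu'\neq\mu}(\mu'-\mu)}=\frac1{\prod_\mu(\mu-t)}.
\end{equation}
The class of the closure is
\[
\sum_\mu\frac{c_{15}}{(2\mu-\ell_1)\prod_{\mu'\neq\mu}(\mu'-\mu)}=\frac{32\,c_{15}}{\prod_\mu(2\mu-\ell_1)}=q_9.\qedhere
\]
\end{proof}

\section{Description of the strata of $\Detilde_1$}\label{sec:4}

Let $\cT_k$ be the stack of the pairs $(D,P)$ that occur in $\cS_k$, with $P$ unordered. A tail has a Weierstrass equation $y^2=x^3+a_2x^2+a_4x+a_6$, which is unique up to $\gm\ltimes\ga$. Hence
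\begin{equation}\label{eq:ST}
\ch(\cS_k)=\ch(\cT_k\times_{\cB\fS_k}\cB G_k).
\end{equation}
As the line bundle on $P$ we take the tensor product of the tangent lines to the two branches at the nodes. Then $N$ is the normal bundle of $\cS_k$.

\subsection*{The Chow rings}

\begin{proposition}\label{prop:S}
We have
\begin{align*}
\ch(\cS_1)&=\ZZ[\mu,s,d_1]/\big(2s(2s-\mu)(3s-\mu)(s+\mu)\big),\\
\ch(\cS_2)&=\ch(\cB G_2)[s],\qquad\qquad \ch(\cS_3)=\ch(\cB G_3).
\end{align*}
For $k=1$ the generators are $s=c_1(\omega_D|_P)$ and $\mu=c_1(H^0(\omega_D(-P)))$. For $k=2$ we set $s=c_1(H^0(\omega_D))+\gamma$. In each case $d_k$ is not a zero divisor.
\end{proposition}

\begin{proof}
If $k=3$, then $D=\PP^1$ and $\cT_3=\cB\fS_3$.

If $k=2$, then $\omega_D$ is trivial by Lemma \ref{lem:bpf}. The ample bundle $\cO(P)$ defines a double cover
\begin{equation}\label{eq:T2}
y^2=x^4+a_2x^2+a_3x+a_4,
\end{equation}
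with $P$ at infinity. All values of the $a_i$ occur. The equation is unique up to $(x,y)\mapsto(tx,\pm t^2y)$, and the sign permutes $P$. So $\cT_2$ is a vector bundle over $\cB\gm\times\cB\fS_2$. Since $dx/y$ spans $H^0(\omega_D)$, the function $x$ spans a line of class $-s$, and $a_i$ has weight $is$.

Let $k=1$ and $P=p$, and let $\phi\colon D\to\PP^1$ be the canonical map. For $n>0$ we have $H^0(\omega_D^{-n})=0$, because $\omega_D$ is globally generated of positive degree. By duality and global generation, $H^1(\omega_D^{n+1})$, $H^1(\omega_D^{n+1}(-p))$ and $H^0(\omega_D^{-n}(p))$ vanish as well. Hence $R^1\phi_*\cO=0$, the sheaf $F=\phi_*\cO(p)$ is locally free of rank $2$, and $\phi^*F\to\cO(p)$ is surjective. From $h^0(F)=1$ and $\chi(F)=0$ we get $F\simeq\cO\oplus\cO(-2)$.

The resulting map $D\to\PP(F)$ embeds the general fibre of $\phi$. A component contracted by $\phi$ contains $p$, so it maps with degree $1$ onto a fibre. Thus the map is finite and birational onto its image. The image meets a fibre twice and the negative section once, so it has arithmetic genus $2$, and the map is an embedding. This construction commutes with base change.

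Choose a point $\infty\neq\phi(p)$ of $\PP^1$; these choices form an affine bundle over $\cT_1$. After completing the square, $D$ has an equation
\begin{equation}\label{eq:T1}
xy^2+ty=a_0+a_1x+\dots+a_5x^5,
\end{equation}
with $p=(0,\infty)$, and the equation is unique up to scaling $x$ and $y$. Away from $x=0$, such a curve is a double cover branched along $t^2+4x\sum a_ix^i$. It is smooth along $x=0$ unless $t=a_0=0$. In that case it is the union of the fibre and $y^2=a_1+a_2x+\cdots$. So \eqref{eq:T1} defines an object of $\cT_1$ if and only if $(t,a_0,a_1,a_2)\neq0$.

The differentials $dx/(2xy+t)$ and $x\,dx/(2xy+t)$ span lines of classes $s$ and $\mu$. So $x$ and $y$ span lines of classes $\mu-s$ and $-s$, and $t,a_0,a_1,a_2$ have weights $2s-\mu$, $3s-\mu$, $2s$, $s+\mu$. We conclude by \eqref{eq:ST} and Lemma \ref{lem:BG}.
\end{proof}

Propositions \ref{prop:nzd} and \ref{prop:S} give the first part of the theorem in the introduction.

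\begin{corollary}
The gluing condition holds over $\ZZ$ for $\cH$, $\cS_1$, $\cS_2$ and $\cS_3$.
\end{corollary}

\subsection*{Contraction of the tails}
The \emph{pinching} of $(D,P)$ is the curve whose structure sheaf is the kernel of $d\colon\cO_D\to\omega_D|_P$. It has cusps at the $p_i$ and belongs to $\cS_0$. We adapt the construction of \cite{HH}.

\begin{proposition}\label{prop:pi}
There is a morphism $\pi\colon\Mtilde_3\to\cS_0$ which is the identity on $\cS_0$ and is given on $\cS_k$ by pinching $(D,P)$.
\end{proposition}

\begin{proof}
Let $\sigma\colon\cC\to\Mtilde_3$ be the universal curve, let $E\subset\cC$ be the Cartier divisor swept out by the tails, and set $\cN=\omega_\sigma(E)$. On a fibre $C$, this bundle is trivial on the tails and restricts to the ample bundle $\omega_D(2P)$ on $D$. Let $n$ run over the positive multiples of a large integer.

The bundle $\cN^n(-E)$ has degree $1$ on each tail and large degree on each component of $D$, so it has no $H^1$ on the fibres. Therefore $\sigma_*\cN^n\to\sigma_*(\cN^n|_E)$ is surjective and $R^1\sigma_*\cN^n=R^1\sigma_*(\cN^n|_E)$. Locally this sheaf is $\bigoplus_i\cO/(t_i)$, where the $t_i$ define the branches of $\Detilde_1$, so it has projective dimension at most $1$. If a complex of vector bundles $K^0\to K^1$ computes $R\sigma_*\cN^n$, its image is thus locally free, and $\sigma_*\cN^n$ is a subbundle of $K^0$.

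It follows that the fibre $B_n$ of $\sigma_*\cN^n$ at $C$ is a subspace of codimension $k$ in $H^0(C,\cN^n)=H^0(D,\cN^n)$. It contains the image of $H^0(C,\cN^n(-E))$, hence it contains $H^0(D,\cN^n(-2P))$. It also surjects onto $\cN^n|_P$. Counting dimensions gives
\[
B_n/H^0(D,\cN^n(-2P))\simeq\cN^n|_P.
\]
So $\cN^n$ is relatively globally generated, and $\operatorname{Proj}\bigoplus\sigma_*\cN^n$ is a flat projective family. The structure sheaf of its fibre is a subalgebra of $\cO_D$ which contains $\cO_D(-2P)$, with quotient mapping isomorphically to $\cO_P$. The only such subalgebra is the pinching. Since $\cS_k$ is reduced, this description holds in families over $\cS_k$.
\end{proof}

From now on we regard $\ch(\cS_0)$ as a subring of $\ch(\Mtilde_3)$ through $\pi^*$.

\subsection*{The generators and their restrictions}
Let $h_j\in\ch[j+1](\cS_0)$ be the pushforward of $s^j$ from $\cH$. Let $\nu_j\colon\cD_j\to\Mtilde_3$ be the finite unramified morphism that parametrizes sets of $j$ separating nodes. Define
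\[
\delta_1=\nu_{1*}1,\quad \epsilon=\nu_{1*}\psi,\quad \delta_{1,1}=\nu_{2*}1,\quad \theta=\nu_{2*}\gamma,\quad \delta_{1,1,1}=\nu_{3*}1.
\]
Here $\psi$ is the class of the cotangent line at the node on the side of genus $2$, and $\gamma$ is the class of the sign character of the pair of nodes. These five classes have degrees $1,2,2,3,3$ and vanish on $\cS_0$.

\begin{proposition}\label{prop:table}
The restrictions to the other strata are as follows.
\[
\begin{array}{c|ccc}
&\cS_1&\cS_2&\cS_3\\ \hline
\ell_1&\mu&-s&0\\
\ell_2&-s^2&\gamma^2-s^2&\gamma^2+\beta\\
\ell_3-\ell_1\ell_2&0&0&0\\
h_j&(2s-\mu)s^j&3s^{j+1}&0\\
\delta_1&d_1&d_1&d_1\\
\epsilon&sd_1&sd_1&\gamma d_1\\
\delta_{1,1}&0&d_2&d_2\\
\theta&0&\gamma d_2&\gamma d_2\\
\delta_{1,1,1}&0&0&d_3
\end{array}
\]
\end{proposition}

\begin{proof}
The line bundle $\omega_D|_P$ is pulled back from $\cS_k$. Its class $\psi$ is $s$, $s+\gamma$, $\gamma$ for $k=1,2,3$; in the last case a transposition acts by $-1$ on the cotangent line at the point it fixes. The last five rows now follow from the excess intersection formula for the $\nu_j$.

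The differentials on the pinched curve are the differentials on $D$ with at most double poles and no residues along $P$. So $\HH$ is an extension of $H^0(\omega_D^\vee|_P)$ by $H^0(\omega_D)$. Its roots are $\mu,\psi,-\psi$ for $k=1$, and $\psi,-\psi,\gamma-\psi$ for $k=2$. For $k=3$ it is $\cO_P$ twisted by the sign character. This gives the first three rows.

No curve in $\cH$ has three cusps, because $f$ has degree $8$. So $h_j$ vanishes on $\cS_3$. For $k=1,2$ consider the filtration
\[
\Sym^2H^0(\omega_D)=H^0(\omega_D^2)\subset H^0(\omega_D^2(P))\subset H^0(\omega_D^2(2P))\subset\HH_2.
\]
Its successive quotients are a line bundle $L'$, then $\cO_P$, then $H^0(\omega_D^{-2}|_P)$. We have $c_1(L')=s$; for $k=2$ this follows from the residue theorem. Let $z_i\in\HH$ have a double pole at $p_i$ only, and let $z_0\in H^0(\omega_D)$ be nonzero along $P$. The products $z_iz_0$ and $z_i^2$ span the last two quotients. So $L'$ surjects onto $\operatorname{coker}\mathsf m$, and $L'\simeq L$ on the preimage of $\cH$. Therefore $h_j$ restricts to $(c_1(\HH_2)-4\ell_1)s^j$. Finally, the filtration gives $c_1(\HH_2)=2s+3\mu$ for $k=1$ and $c_1(\HH_2)=-s$ for $k=2$.
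\end{proof}

\section{Gluing the strata: the Chow ring of $\Mtilde_3$}\label{sec:5}

Over $\ZZ$ the class $s$ does not extend from $\cH$ to $\cS_0$. For this reason we use the subring
\[
R=\Lambda\oplus hS\subset S.
\]
It is the $\Lambda$-algebra generated by the elements $h_j=hs^j$ for $j\geq0$, with the relations
\begin{equation}\label{eq:hh}
h_ih_j=2h_{i+j+1}-\ell_1h_{i+j}.
\end{equation}
Consider the following elements of $I_\cH$:
\begin{align*}
\rho_4&=92sc_3-4sc_1b,\\
\rho_5&=4s^2c_1b-4(11s^2+12c_2)c_3,\\
\rho_6&=8(sb+14\ell_3)c_3-8sc_1c_2b,\\
\rho_9&=2sbe+32c_3\big(w+sc_2(343c_3+322sc_2-76s^3)\big).
\end{align*}

\begin{lemma}\label{lem:lifts}
We have $\rho_k\equiv q_k$ modulo $hS$. In particular $\rho_k\in R$.
\end{lemma}

\begin{proof}
Modulo $h$ we have $c_1=-s$, $\ell_1=2s$, $\ell_2=c_2+s^2$, $\ell_3=c_3+sc_2$ and $b=c_2+2s^2$. Substituting, we find
\begin{gather*}
q_4=4s^2b+92sc_3,\qquad q_5=-4s^3b-4(11s^2+12c_2)c_3,\qquad q_6=\ell_3(8sb+112c_3),\\
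w=b(9c_2-2s^2)(4c_2-s^2)+c_3(343c_3+322sc_2-76s^3),\\
e=16c_2(9c_2-2s^2)(4c_2-s^2).
\end{gather*}
The four congruences follow.
\end{proof}

Let $J\subset R$ be the ideal
\[
J=hI_\cH+(2\rho_4,\ 2\rho_5,\ \rho_6,\ \ell_1\ell_3\rho_4,\ \ell_1\ell_3\rho_5,\ \rho_9).
\]
In characteristic $3$ we add to $J$ the products of $8c_3\ell_3$ with $\ell_1$, $8\ell_2$ and $28\ell_3$. Note that $8c_3$ lies in $I_\cH$ and is congruent to $\ell_1^3-4\ell_1\ell_2+8\ell_3$ modulo $h$.

The element $(8s^2-c_1^2)c_3$ of $I_\cH$ is monic of degree $5$ in $s$ over $\Lambda$. So in $R/J$ every $h_j$ is a $\Lambda$-linear combination of $h_0,\dots,h_4$.

\begin{proposition}\label{prop:S0}
We have $\ch(\cS_0)=R/J$.
\end{proposition}

\begin{proof}
Let $i\colon\cH\to\cS_0$ be the inclusion. For $\alpha\in\Lambda$ and $\alpha'\in S$, send $\alpha+h\alpha'$ to $\alpha+i_*\alpha'$. This is a ring homomorphism by the projection and self-intersection formulas, and it is surjective by excision. The image restricts to $\alpha$ on $\cQ$ and to $\alpha+h\alpha'$ on $\cH$. By Lemma \ref{lem:gluing}, the kernel consists of the elements $\alpha+h\alpha'$ of $I_\cH$ with $\alpha\in I_\cQ$. By Lemma \ref{lem:lifts} it contains $J$, and each of its elements is congruent modulo $J$ to one with $\alpha=0$. Finally $h\alpha'\in I_\cH$ implies $\alpha'\in I_\cH$, by Proposition \ref{prop:nzd}.
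\end{proof}

We can now state the main result. Write $g=\ell_1^2+\ell_2$.

\begin{theorem}\label{thm:main}
Let $\chr\kappa\neq2$. The integral Chow ring of $\Mtilde_3^7$ is the quotient of
\[
(R/J)[\delta_1,\epsilon,\delta_{1,1},\theta,\delta_{1,1,1}]
\]
by the relations saying that $\ell_3-\ell_1\ell_2$ annihilates the five variables, together with the following ones.
\begin{enumerate}
\item From $\Detilde_1$, for $0\leq j\leq3$:
\begin{gather*}
(\ell_1+h_0)\delta_1=2\epsilon,\qquad (\ell_1+h_0)\epsilon=-2\ell_2\delta_1,\qquad \epsilon^2=-\ell_2\delta_1^2,\\
h_{j+1}\delta_1=h_j\epsilon,\qquad h_{j+1}\epsilon=-\ell_2h_j\delta_1.
\end{gather*}
\item From $\Detilde_{1,1}$: for $0\leq j\leq4$ the element $h_j-3(-\ell_1)^{j+1}$ annihilates $\delta_{1,1}$, $\theta$ and $\delta_{1,1,1}$, and
\begin{gather*}
2\theta=0,\qquad 2g\delta_{1,1}=0,\qquad \theta^2=g\delta_{1,1}^2,\\
\epsilon\delta_{1,1}=\delta_1(\theta-\ell_1\delta_{1,1}),\qquad \epsilon\theta=g\delta_1\delta_{1,1}=3\ell_2\delta_{1,1,1}.
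\end{gather*}
\item From $\Detilde_{1,1,1}$:
\[
\ell_1\delta_{1,1,1}=0,\quad \ell_1\delta_1\theta=0,\quad \epsilon\delta_{1,1,1}=\delta_1^2\theta,\quad \theta\delta_{1,1,1}=\delta_1\delta_{1,1}\theta,
\]
and, in characteristic $3$ only, $2\ell_2\delta_{1,1,1}=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A$ be the ring in the statement. By Propositions \ref{prop:S} and \ref{prop:table}, the relations hold on every $\cS_k$. So they hold on $\Mtilde_3$ by Lemma \ref{lem:gluing}, and we get a homomorphism $A\to\ch(\Mtilde_3)$.

Let $F_k'$ be the ideal of classes that vanish on $\cS_0\cup\dots\cup\cS_{k-1}$. Restriction to $\cS_k$ followed by division by $d_k$ identifies $F_k'/F_{k+1}'$ with $\ch(\cS_k)$. In $A$ consider the ideals
\[
F_4=0,\qquad F_3=(\delta_{1,1,1},\delta_1\theta),\qquad F_2=(\delta_{1,1},\theta)+F_3,\qquad F_1=(\delta_1,\epsilon)+F_2.
\]
The ideal $F_k$ maps into $F_k'$. Its two displayed generators go to $1,s\in\ch(\cS_1)$ if $k=1$, and to $1,\gamma\in\ch(\cS_k)$ if $k=2,3$. Since $A/F_1=\ch(\cS_0)$, it is enough to show that each map $F_k/F_{k+1}\to\ch(\cS_k)$ is bijective.

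\emph{The case $k=1$.} By (1), the module $F_1/F_2$ is spanned by $\delta_1$ and $\epsilon$ over $\ZZ[\ell_1,\ell_2,\delta_1]$. The ring $\ZZ[\mu,s,d_1]$ is free on $1,s$ over $\ZZ[\mu,-s^2,d_1]$, so we get a surjection $\ZZ[\mu,s,d_1]\to F_1/F_2$. By (1) again, it carries multiplication by $(2s-\mu)s^j$ to multiplication by $h_j$ for $j\leq4$. Since $2hsc_1a$ and $2hs^2c_1a$ lie in $J$, it kills the ideal generated by $2s(2s-\mu)(3s-\mu)(s+\mu)$. It therefore induces an inverse to our map.

\emph{The case $k=2$.} By (2), the module $F_2/F_3$ is spanned by $\delta_{1,1}$ and $\theta$ over $\ZZ[\ell_1,g,\delta_1,\delta_{1,1}]$. The first generator is killed by $2g$ and $g\delta_1$, and the second by $2$ and $\delta_1$. On $\cS_2$ the four variables restrict to $-s,\gamma^2,d_1,d_2$. By Lemma \ref{lem:BG}, these are exactly the relations of the module $\ch(\cS_2)$ on the generators $1,\gamma$.

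\emph{The case $k=3$.} The elements $\ell_1,\ell_3,h_j$ kill $F_3$. Relations (2) give
\[
\epsilon\cdot\delta_1\theta=3\ell_2\delta_1\delta_{1,1,1},\qquad \theta\cdot\delta_1\theta=3\ell_2\delta_{1,1}\delta_{1,1,1}.
\]
With (3), this shows that $F_3$ is spanned by $\delta_{1,1,1}$ and $\delta_1\theta$ over $\ZZ[\ell_2,\delta_1,\delta_{1,1},\delta_{1,1,1}]$. Put $\Delta=\delta_{1,1,1}-\delta_1\delta_{1,1}$. Both $2$ and $\Delta$ kill $\theta$, so they kill $\delta_1\theta$ and $3\ell_2\delta_{1,1,1}=\epsilon\theta$. Multiplying $(\ell_1+h_0)\epsilon=-2\ell_2\delta_1$ and $2g\delta_{1,1}=0$ by $\delta_{1,1,1}$ gives two more relations. Altogether
\[
(6\ell_2,\ 3\ell_2\Delta,\ 2\ell_2\delta_1,\ 2\ell_2\delta_{1,1})\,\delta_{1,1,1}=0,\qquad (2,\ \Delta)\,\delta_1\theta=0.
\]
On $\cS_3$ we have $3\ell_2=\gamma^2$ and $-2\ell_2=\beta$. By Lemma \ref{lem:BG}, these are exactly the relations of the module $\ch(\cS_3)$ on the generators $1,\gamma$. In characteristic $3$ the extra relation corresponds to $\beta=0$.
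\end{proof}

\begin{corollary}
The $13$ classes $\ell_1,\ell_2,\ell_3,h_0,\dots,h_4,\delta_1,\epsilon,\delta_{1,1},\theta,\delta_{1,1,1}$ generate $\ch(\Mtilde_3^7)$, and no $12$ classes do. For every $m\geq0$ the class $\ell_1^m\theta$ has order $2$. If $\chr\kappa\neq3$, the class $2\ell_2\delta_{1,1,1}^{m+1}$ has order $3$.
\end{corollary}

\begin{proof}
The $13$ classes have degree at most $5$, and in these degrees $J\subset2R$. Modulo $2$, neither \eqref{eq:hh} nor the relations of Theorem \ref{thm:main} have a linear term. So the $13$ classes are linearly independent modulo $2$ and decomposable elements. The statements on torsion follow by restriction to the strata.
\end{proof}

By comparison, seven classes generate the ring once $6$ is inverted \cite{Per3}.

\begin{remark}
The classes $\lambda_i$ of \cite{Per3} are the Chern classes of the Hodge bundle before contraction. On $\cS_k$ that bundle is the sum of the Hodge bundles of $D$ and of the tails. Comparing restrictions gives
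\begin{gather*}
\lambda_1=\ell_1-\delta_1,\qquad \lambda_2=\ell_2-\ell_1\delta_1-\epsilon+\delta_{1,1},\\
\lambda_3=\ell_3-\ell_1(\epsilon+\delta_{1,1})+\theta-\delta_{1,1,1}.
\end{gather*}
\end{remark}

\section{Chow ring of $\Mtilde_3^r$ for $2\leq r\leq6$}\label{sec:6}

In this section $\chr\kappa$ is $0$ or greater than $7$.

We write $\langle\alpha,\alpha'\rangle$ for the class on $\cS_0$ that restricts to $\alpha\in\Lambda$ on $\cQ$ and to $\alpha'\in S$ on $\cH$. It is unique by Lemma \ref{lem:gluing}. As an element of $R/J$ it is $\alpha+h\alpha''$, for any $\alpha''$ with $\alpha+h\alpha''\equiv\alpha'$ modulo $I_\cH$.

Define
\[
\int_{\rm Fl}\varphi=\sum_{\tau\in\fS_3}\tau\left(\frac{\varphi(x_1,x_2,x_3)}{(x_1-x_2)(x_1-x_3)(x_2-x_3)}\right).
\]
Let $\int_\PP$ denote the coefficient of $\zeta^2$ after reduction by $\zeta^3=\ell_1\zeta^2-\ell_2\zeta+\ell_3$. Put $m_{ij}=(4-i-j)x_1+ix_2+jx_3-\ell_1$. For $0\leq i\leq2$ and $0\leq j\leq1$, set
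\begin{align*}
\mathsf a_n^{ij}&=\Big\langle\int_{\rm Fl}x_1^ix_2^j\,m_{01}m_{11}\prod_{k=0}^nm_{k0},\\
&\qquad s^j\!\int_\PP\zeta^i(2\zeta+s-\ell_1)\prod_{k=0}^n\big((4-k)\zeta+(k-2)s\big)+c_1s^{i+j}(2s)^{n-1}\Big\rangle,\\
\mathsf b^{ij}&=\Big\langle\int_{\rm Fl}x_1^ix_2^j\,m_{01}m_{11}m_{21}\prod_{k=0}^4m_{k0},\ 0\Big\rangle.
\end{align*}
Let $\xi$ be a Chern root of $\HH$. Using \eqref{eq:cE} and \eqref{eq:U}, define $\mathsf z_0,\mathsf z_1,\mathsf z_2$ coefficientwise by
\[
\mathsf z_0+\mathsf z_1\xi+\mathsf z_2\xi^2=\Big\langle\frac{q_9-U(\xi)}{4\xi-\ell_1},\ \sum_{k=0}^8c_{8-k}(\cE)(2s-4\xi)^k\Big\rangle.
\]
The proofs below show that all these classes exist.

\begin{theorem}\label{thm:r}
For $2\leq r\leq6$, the integral Chow ring of $\Mtilde_3^r$ is the quotient of $\ch(\Mtilde_3^7)$ by the ideal generated by:
\begin{itemize}
\item the six classes $\mathsf a_{r+1}^{ij}$;
\item if $r=4$, also the six classes $\mathsf b^{ij}$;
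\item if $r=2$, also $2hsc_1=2\ell_1h_1-6h_2$ and $\mathsf z_0,\mathsf z_1,\mathsf z_2$.
\end{itemize}
\end{theorem}

\subsection*{Curves with a marked singular point}
Let $n\geq3$. Near a double point, a family of curves has the form $y^2=\varphi(x)$. The points of type $A_m$ with $m\geq n$ are cut out by $y=\varphi=\varphi'=\dots=\varphi^{(n)}=0$. By versality they form a smooth stack, finite over $\cS_0$, whose image has codimension $n$.

Let $\cY\subset\cH$ be the locus where $Z$ is nodal and $f$ vanishes at the node. It is closed of codimension $3$ in $\cS_0$, so its tacnodes form a connected component of the stack above for $n=3$. By the proof of Proposition \ref{prop:H}, the image of $\ch(\cY)$ in $R/J$ is $2hsc_1S$. This ideal is generated by $2hsc_1$, because $a=s+\ell_1$ and $2sc_1a\in I_\cH$.

Let $\cA_n$ be the stack of pairs $(C,p)$ with $C\in\cS_0$ and $p$ of type $A_m$, $m\geq n$, with this component removed. On $\cA_n$ the canonical map is injective on the tangent line at $p$. The point and this line define a flag, so they order the Chern roots of $\HH$. Here $x_1=c_1(\omega_C|_p)$, and $x_2-x_1$ is the class of the dual of the tangent line.

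\begin{lemma}\label{lem:An}
The image of $\ch(\cA_n)\to\ch(\cS_0)$ is generated by the $\mathsf a_n^{ij}$, together with the $\mathsf b^{ij}$ if $n=5$. The class $\mathsf a_n^{ij}$ is the pushforward of $x_1^ix_2^j$.
\end{lemma}

\begin{proof}
\emph{Over $\cQ$.} Split the flag; this amounts to passing to an affine bundle. Write the quartic as $\Phi=\sum a_{ij}X^iY^j$, with $p$ at the origin and tangent line $Y=0$. The coefficient $a_{ij}$ has weight $m_{ij}$. The stack $\cA_3$ is defined by $a_{ij}=0$ for $i+2j\leq3$, and there $a_{02}\neq0$. Normalize $a_{02}=1$ and put $v=-a_{21}/2$.

Let $\sum\varphi_kX^k$ be the restriction of $\Phi$ to the curve $\partial_Y\Phi=0$, which has the form $Y=vX^2+\cdots$. Then $\cA_n$ is defined in $\cA_3$ by $\varphi_4=\dots=\varphi_n=0$, and $\varphi_k$ has weight $m_{k0}$. This gives the first entry of $\mathsf a_n^{ij}$. Moreover
\[
\varphi_4=a_{40}-v^2,\quad \varphi_5=v(a_{31}+va_{12}),\quad \varphi_6=v^2a_{22}+\cdots,\quad \varphi_7=v^3a_{13}+\cdots,
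\]
where the omitted terms do not involve $a_{13}$, and those of $\varphi_6$ do not involve $a_{22}$.

For $n\leq4$, and for $n\geq5$ on the locus $v\neq0$, we can solve these equations for $a_{40},a_{31},a_{22},a_{13}$ in turn. We obtain an open subset of a representation of a torus, whose equivariant Chow ring is generated by the $x_i$.

If $v=a_{40}=0$, then $a_{31}\neq0$ because $\Phi$ is reduced. The curve is then a cubic together with a flex line, and $p$ is of type $A_5$. This locus is open and closed in the part of $\cA_5$ over $\cQ$, and its Chow ring is again generated by the $x_i$. Its closure misses $\cH$: a curve of $\cH$ with a point of type $A_m$, $m\geq4$, covers a smooth conic, so it has no subcurve of degree $1$. The pushforward of $x_1^ix_2^j$ from this component is therefore $\mathsf b^{ij}$.

\emph{Over $\cH$.} Here $\cA_n$ classifies the $(Z,L,f,p)$ such that $f$ vanishes to order at least $n+1$ at a smooth point $p$ of $Z$. For $n\geq4$ this forces $Z$ to be smooth. The $n+1$ conditions on $f$ are independent, so we get an open substack of a vector bundle over an open part of the universal conic. It is thus a smooth divisor of $\cA_n$. Its Chow ring is generated over $S$ by the hyperplane class $\zeta=x_1$. Since $c_1(\omega_Z)=s-\zeta$, we have $x_2=s$.

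By excision, $\ch(\cA_n)$ is generated as an $R$-module by monomials in $x_1,x_2$, taken separately on the flex component if $n=5$. As $x_1,x_2$ are Chern roots of $\HH$, those with $i\leq2$ and $j\leq1$ suffice.

It remains to compute the second entry of $\mathsf a_n^{ij}$. The universal conic has class $2\zeta+s-\ell_1$. Let $\partial$ be the derivation given by a local generator of $\omega_Z^\vee$. On the locus $f=\dots=\partial^{k-1}f=0$, the function $\partial^kf$ defines a section of a line bundle of class
\[
4\zeta-2s+k(s-\zeta)=(4-k)\zeta+(k-2)s.
\]
Away from the nodes, these sections for $0\leq k\leq n$ cut out the part of $\cA_n$ over $\cH$. At a node we have $\partial=x\partial_x-y\partial_y$, and $f,\partial f,\partial^2f$ cut out a copy of $\cY$ transversally, because $f_1f_2\neq0$ there. On that copy $\zeta=s$ modulo $2$-torsion, which the pushforward kills. So $\cY$ contributes $-2sc_1\cdot s^{i+j}(2s)^{n-2}$ to the integral, and we subtract this term.
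\end{proof}

\subsection*{Curves with two tacnodes}
Let $\cZ\subset\cS_0$ be the locus of curves with at least two points of type $A_m$ with $m\geq3$.

\begin{lemma}\label{lem:Z}
A curve in $\cZ$ has exactly two tacnodes and otherwise only nodes. Modulo the image of $\ch(\cA_3)$, the classes supported on the closure of $\cZ$ form the ideal $(\mathsf z_0,\mathsf z_1,\mathsf z_2)$.
\end{lemma}

\begin{proof}
Let $z=0$ be the line through the canonical images of the two points. For a curve in $\cH$, counting the zeros of $f$ shows that the points lie over smooth points of $Z$ and that $f$ is a scalar multiple of $z^4$. For a quartic, B\'ezout's theorem shows that this line is neither a component nor a tangent line at the two points. Take $x=0$ and $y=0$ as the tangent lines. The equations of $\cA_3$ at the two points leave only the monomials $x^2y^2$, $xyz^2$, $z^4$. The first claim follows in both cases.

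So $\cZ$ is smooth by versality, and its preimage in $\cA_3$ is an \'etale double cover. The preimage of $\cH$ is a smooth divisor in $\cZ$, because the eight conditions on $f$ are independent. Let $\xi$ be the class of $\langle z\rangle\subset\HH$. The Chow ring of $\cZ\cap\cH$ is generated by $\xi$ over $S$.

The stack $\cZ\cap\cQ$ is open in a vector bundle over $\cB(G_2\times\gm)$, with $\HH=N\oplus\langle z\rangle$. The coefficient of $x^2y^2$ does not vanish, which gives $\xi=c_1(N)=d_1+\gamma$. The multiples of $d_1$ are transfers from the double cover, and $d_2=c_2(N)$ lies in $\Lambda[\xi]$. Hence $1,\xi,\xi^2$ generate $\ch(\cZ)$ over $R$, modulo transfers.

Let $\overline\cZ$ be the closure of $\cZ$ in the bundle of lines in $\HH$. At a point of $\overline\cZ\setminus\cZ$ the two quadruple roots of $\varphi(x)$ collide. The curve then has a point of type $A_7$, and $z=0$ is its tangent line. These points lift to $\cA_3$. So it remains to show that the coefficients of $[\overline\cZ]$ are the $\mathsf z_i$.

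Over $\cH$, we have just seen that $\overline\cZ$ restricts with multiplicity $1$ to the locus where $f$ is a scalar multiple of $z^4$. This is a line subbundle of $\cE$ of class $4\xi-2s$, which gives the second entry.

Over $\cQ$, it is the birational image of the bundle $\Sym^2W\otimes\det\HH^\vee$, where $W$ runs over the pencils of conics containing $z^2$. Let $\mu$ run over the five roots of $\Sym^2\HH/\langle z^2\rangle$. The class is
\[
\sum_\mu\frac{c_{15}}{(4\xi-\ell_1)(2\xi+\mu-\ell_1)(2\mu-\ell_1)\prod_{\mu'\neq\mu}(\mu'-\mu)}.
\]
Substitute
\[
\frac{4\xi-\ell_1}{(2\xi+\mu-\ell_1)(2\mu-\ell_1)}=\frac2{2\mu-\ell_1}-\frac1{2\xi+\mu-\ell_1}
\]
and apply \eqref{eq:pf} to each term. The sum becomes $(q_9-U(\xi))/(4\xi-\ell_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:r}]
Let $n=r+1$, and let $I_r\subset\ch(\cS_0)$ be the ideal generated by the listed classes. A curve of $\cS_0\setminus\Mtilde_3^r$ outside $\cZ$ has exactly one point of type $A_m$ with $m\geq n$. The singular scheme has length $m\leq7$ at this point, so the point is rational by our assumption on the characteristic. The curve therefore lifts to $\cA_n$ or lies in $\cY$. The loci $\cY$ and $\cZ$ are removed only when $r=2$. By Lemmas \ref{lem:An} and \ref{lem:Z}, the ideal $I_r$ is the kernel of the restriction from $\cS_0$ to $\cS_0\cap\Mtilde_3^r$.

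For $r\geq2$ we have $\Mtilde_3^r=\pi^{-1}(\cS_0\cap\Mtilde_3^r)$, so $I_r$ vanishes on $\Mtilde_3^r$. We claim that, for each $k\geq1$, the image of $I_r$ generates the kernel of $\ch(\cS_k)\to\ch(\cS_k\cap\Mtilde_3^r)$. Note that $\pi(\cS_k)$ misses $\cZ$, because pinched curves have cusps.
\begin{itemize}
\item Nothing is removed from $\cS_3$.
\item From $\cS_2$ we remove the locus $a_2=a_3=a_4=0$ of \eqref{eq:T2}, and only when $r=2$. Its class $24s^3$ is the restriction of $-2hsc_1$.
\item On $\cS_1$ we use \eqref{eq:T1}. A tacnode on the fibre $x=0$ occurs on the linear subspace $t=a_0=a_1=0$, whose class is the restriction of $-2hsc_1$. The other points to be removed form the pullback of $\cA_n$. Placing the singular point over $x=\infty$ identifies this pullback with the linear subspace $a_5=\dots=a_{5-n}=0$ for $n\leq5$; it is empty for $n\geq6$. It is smooth of the expected dimension, and $\ch(\cS_1)$ surjects onto its Chow ring. So it contributes only its fundamental class, which is the restriction of $\mathsf a_n^{00}$.
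\end{itemize}
This proves the claim. The new relations on $\cS_k$ do not involve $d_k$, so $d_k$ is still not a zero divisor on $\cS_k\cap\Mtilde_3^r$.

Now let $u\in\ch(\Mtilde_3)$ vanish on $\Mtilde_3^r$. After subtracting an element of $I_r$, we may assume $u\in F_1'$. If $u\in F_k'$, write $u|_{\cS_k}=d_ku'$. Then $u'$ vanishes on $\cS_k\cap\Mtilde_3^r$, so $u'\in I_r\ch(\cS_k)$ and $u\in I_rF_k'+F_{k+1}'$. Since $F_4'=0$, the theorem follows.
\end{proof}

\end{document}
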